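\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\R^3}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Infinitely many solutions to periodic curl-curl problems without evenness}
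\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\nabla\times\nabla\times\UU=\lambda\nabla_\UU F(x,\UU)$ in $\rr$, where $F$ is periodic in $x$, convex in $\UU$, and controlled by an $N$-function that is Sobolev-supercritical at zero and Sobolev-subcritical at infinity. We prove that, for almost every $\lambda>0$, these assumptions alone yield infinitely many geometrically distinct solutions. Under one further inequality, implied both by the Ambrosetti--Rabinowitz condition and by the usual Nehari-type conditions, the conclusion holds for every $\lambda>0$ and a ground state exists. This removes evenness, strict convexity, and superquadratic growth from a theorem of Mederski, Schino, and Szulkin. The solutions come from an alternative: either the set of solutions has a noncompact connected component, or there are multibump solutions of arbitrarily large energy.
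\end{abstract}

\section{Statement of the results}

This paper deals with the curl-curl problem
\begin{equation}\label{e-Curl}
\nabla\times\nabla\times\UU=\lambda f(x,\UU)\quad\text{in }\rr,\qquad f=\nabla_\UU F,\quad\lambda>0.
\end{equation}
It describes time-harmonic electric fields in a nonlinear medium with vanishing permittivity, and $\lambda$ is the square of the frequency, see \cite[Chapter 2]{Schino}. Its energy functional is
\[
E_\lambda(\UU)=\int_{\rr}\frac12|\nabla\times\UU|^2-\lambda F(x,\UU)\,dx.
\]
The curl annihilates all gradients. For this reason $E_\lambda$ is strongly indefinite, and $E_\lambda'$ is in general not weakly continuous.

As in \cite{MeScSz,Schino}, the growth of $F$ is measured by an $N$-function $\Phi$ such that
\begin{itemize}
\item[(N1)] the $\Delta_2$ and $\nabla_2$ conditions hold globally;
\item[(N2)] $\Phi(t)/t^6\to0$ as $t\to0$ and as $t\to\infty$.
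\end{itemize}
Our standing assumptions on $F$ are the following, where $x$ ranges over a set of full measure.
\begin{itemize}
\item[(F1)] $F(x,\cdot)\in\cC^1(\rr)$, $F(x,0)=0$, and $f$ is measurable and $\Z^3$-periodic in $x$.
\item[(F2$'$)] $F(x,\cdot)$ is convex.
\item[(F3)] $|f(x,\UU)|\le c_1\Phi'(|\UU|)$ and $F(x,\UU)\ge c_2\Phi(|\UU|)$ for some $c_1,c_2>0$ and all $\UU\in\rr$.
\end{itemize}
A \emph{solution} is a critical point of $E_\lambda$ in the space $\cD(\textup{curl},\Phi)$ recalled in Section \ref{S:Orlicz}. A \emph{ground state} is a nontrivial solution of least energy. Two solutions are \emph{geometrically distinct} if neither is a $\Z^3$-translate of the other. We set
\[
H(x,\UU):=\frac12f(x,\UU)\cdot\UU-F(x,\UU).
\]

Solutions with cylindrical symmetry were found in \cite{ABDF}, and ground states without symmetry in \cite{Mederski}. Our starting point is the theorem of Mederski, Schino, and Szulkin \cite[Theorem 1.1]{MeScSz}, which is \cite[Theorem 3.1.1]{Schino}. Besides the hypotheses above, it requires
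\begin{itemize}
\item[(N3)] $\Phi(t)/t^2\to\infty$ as $t\to\infty$;
\item[(F2)] the convexity of $F(x,\cdot)$ is strict, uniformly in $x$;
\item[(F4)] $H\ge0$;
\item[(F5)] $f(x,\UU)\cdot\VV=f(x,\VV)\cdot\UU>0$ implies
\[
F(x,\UU)-F(x,\VV)\le\frac{(f(x,\UU)\cdot\UU)^2-(f(x,\UU)\cdot\VV)^2}{2f(x,\UU)\cdot\UU}.
\]
\end{itemize}
It gives a ground state and, \emph{if $F$ is even in $\UU$}, infinitely many geometrically distinct solutions. Mandel \cite{Mandel} obtained related results by a dual method and a symmetric mountain pass theorem. Evenness is also used in the recent multiplicity results for sign-changing nonlinearities in \cite{BBS} (cylindrical symmetry) and \cite{Bieg} (bounded domains). We are not aware of a multiplicity theorem for \eqref{e-Curl} with a periodic nonlinearity that is not even.

We drop evenness, (N3), and (F2), and we replace (F4)--(F5) by one inequality, modelled on a condition of Ding and Lee \cite{DingLee} for Schr\"odinger equations.
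\begin{itemize}
\item[(F4$'$)] There is $\omega\colon]0,\infty[\to]0,\infty[$, with $\inf\omega>0$ and $\omega(t)\to\infty$ as $t\to0$ and as $t\to\infty$, such that
\[
H(x,\UU)\ge\omega(|\UU|)\left(\frac{|f(x,\UU)|}{|\UU|}\right)^{3/2}\quad\text{for every }\UU\ne0.
\]
\end{itemize}
Proposition \ref{P:compare} shows that (F4$'$) follows from the hypotheses of \cite{MeScSz}. It also follows from the Ambrosetti--Rabinowitz condition.

\begin{Th}\label{T:main}
Assume (N1), (N2), (F1), (F2\/$'$), (F3), and (F4\/$'$). For every $\lambda>0$ the following hold.
\begin{itemize}
\item[(a)] Problem \eqref{e-Curl} has a ground state.
\item[(b)] Problem \eqref{e-Curl} has infinitely many geometrically distinct solutions.
\item[(c)] More precisely, at least one of the following occurs.
\begin{itemize}
\item[(i)] The set $\{\nabla\times\UU\mid\UU\text{ is a solution}\}\subset L^2(\rr,\rr)$ has a noncompact connected component, and there are uncountably many geometrically distinct solutions.
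\item[(ii)] There is $c_\lambda>0$ such that, for every integer $k\ge2$ and every $\delta>0$, there are infinitely many geometrically distinct solutions $\UU$ with $|E_\lambda(\UU)-kc_\lambda|<\delta$.
\end{itemize}
\end{itemize}
\end{Th}

For almost every frequency, no condition on $H$ is needed, not even a sign.

\begin{Th}\label{T:ae}
Assume only (N1), (N2), (F1), (F2\/$'$), and (F3). Then statements (b) and (c) of Theorem \ref{T:main} hold for a.e.\ $\lambda>0$.
\end{Th}

If $F$ does not depend on $x$, then rescaling $x$ shows that Theorem \ref{T:ae} holds for every $\lambda>0$.

Here are some examples. Let $\alpha\in L^\infty(\rr)$ be $\Z^3$-periodic with a positive lower bound, let $b\in\rr$ with $|b|<1$, and put
\[
F(x,\UU)=\alpha(x)\,\Phi(|\UU|+b\cdot\UU).
\]
This function is not even if $b\ne0$. Theorem \ref{T:main} applies when $2<p<6<q$ and $\Phi'(t)$, $t\ge0$, is one of
\[
\min\{t^{p-1},t^{q-1}\},\qquad
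\frac{t^{q-1}}{(1+t)^{q-2}},\qquad
\max\bigl\{\min\{t^{q-1},1\},\,(2t/3)^{p-1}\chi_{\{t\ge3/2\}}\bigr\}.
\]
The second nonlinearity is saturable and violates (N3). The third violates (F2) and (F5). Theorem \ref{T:ae} also covers the first one with $1<p<2$, where $H$ is unbounded from below.

The argument replaces the genus by a multibump construction. Such constructions go back to S\'er\'e \cite{Sere} and to Coti Zelati and Rabinowitz \cite{CZR}. Versions for strongly indefinite Schr\"odinger equations are given in \cite{Ackermann,AlamaLi,KrySz}, and nondegeneracy conditions phrased through connected components are studied in \cite{MontRab}. Here the functional is only of class $\cC^1$, and it becomes nonlocal once the gradient part of $\UU$ has been eliminated. The solutions are not known to be isolated, and the mountain pass level may exceed the ground state level.

We use instead that the reduced functional has the form $\frac12\|v\|^2-I(v)$ with $I$ convex. The map $v\mapsto\nabla I(v)$ then lowers the energy, a fact well known in the optimization of differences of convex functions \cite{DC}. In our setting this map is also weakly continuous and asymptotically additive on distant bumps. Consequently, the set that it never moves below the mountain pass level is locally weakly closed, and this is what allows us to glue mountain passes without cut-off functions. Theorem \ref{T:ae} combines this gluing with the monotonicity trick of Struwe \cite{Struwe} and Jeanjean \cite{Jeanjean}.

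We do not know whether the exceptional set in Theorem \ref{T:ae} can be nonempty. Nor do we know whether the energies are unbounded in case (i), which occurs, for instance, when $F$ is independent of one coordinate. We make no claim that, under (F4$'$), the ground state minimizes $E_\lambda$ on the Nehari--Pankov set, as it does under the hypotheses of \cite{MeScSz}.

\section{Functional and Orlicz setting}\label{S:Orlicz}

In this section and in Sections \ref{S:prop} and \ref{S:proof} we assume (N1), (N2), (F1), (F2$'$), and (F3). The letter $C$ stands for positive constants in estimates.

Let $\Psi$ be the function complementary to $\Phi$, and write $L^\Phi=L^\Phi(\rr,\rr)$, with Luxemburg norm $|\cdot|_\Phi$. We need these consequences of (N1), see \cite{RaoRen} and \cite[Section 3.2]{Schino}. The space $L^\Phi$ is reflexive, its dual is $L^\Psi$, and mollifications converge in it. A sequence $\UU_n$ is bounded (resp.\ tends to $0$) in $L^\Phi$ if and only if $\int_{\rr}\Phi(|\UU_n|)\,dx$ is bounded (resp.\ tends to $0$), and likewise for $\Psi$. Finally, $t\Phi'(t)\le C\Phi(t)$ and $\Psi(\Phi'(t))\le C\Phi(t)$. Together with (F2$'$) and (F3), this gives
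\begin{equation}\label{e-comp}
c_2\Phi(|\UU|)\le F(x,\UU)\le f(x,\UU)\cdot\UU\le|f(x,\UU)|\,|\UU|\le C\Phi(|\UU|).
\end{equation}
The functional $\fI(\UU):=\int_{\rr}F(x,\UU)\,dx$ is therefore convex and coercive on $L^\Phi$. It is of class $\cC^1$, with $\fI'(\UU)=f(\cdot,\UU)\in L^\Psi$; the proof in \cite[Proposition 3.2.6]{Schino} uses only (N1), (F1), and (F3). By (N2), $\Phi(t)\le Ct^6$, so $L^6(\rr,\rr)\hookrightarrow L^\Phi$.

Let $\cV$ be the Hilbert space of divergence-free fields in $\cD^{1,2}(\rr,\rr)$, with
\[
(v|v'):=\int_{\rr}\nabla v\cdot\nabla v'\,dx=\int_{\rr}\nabla\times v\cdot\nabla\times v'\,dx,\qquad\|v\|^2:=(v|v).
\]
Let $\cW$ be the closure of $\{\nabla\varphi\mid\varphi\in\cC_c^\infty(\rr)\}$ in $L^\Phi$, and let $\cW^\perp\subset L^\Psi$ be its annihilator. Fields in $\cW$ are curl-free, hence $\cV\cap\cW=\{0\}$. We put
\[
\cD(\textup{curl},\Phi):=\cV\oplus\cW,
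\]
in agreement with \cite[Lemma 3.2.4]{Schino}. This space contains $\cC_c^\infty(\rr,\rr)$ by the Helmholtz decomposition, so critical points of $E_\lambda$ satisfy \eqref{e-Curl} in the sense of distributions.

The next lemma is a variant of Lions's lemma \cite{Lions}, cf.\ \cite[Lemma 3.4.5]{Schino}.

\begin{Lem}\label{L:Lions}
Let $z_n\wto0$ in $\cV$. Then $\int_{B_R}\Phi(|z_n|)\,dx\to0$ for every $R>0$. If, moreover, $z_n(\cdot-y_n)\wto0$ for every sequence $y_n\in\Z^3$, then $|z_n|_\Phi\to0$.
\end{Lem}
\begin{proof}
Given $\eps>0$, (N2) provides $\delta,C_\eps>0$ with $\Phi(t)\le\eps t^6+C_\eps(t-\delta)_+^3$ for $t\ge0$. The first claim now follows from Rellich's theorem. The functions $\xi_n:=(|z_n|-\delta)_+$ are bounded in $H^1(\rr)$, since $\xi_n^2\le\delta^{-4}|z_n|^6$. We sum Sobolev's inequality over the unit cubes $Q$ of the lattice and obtain
\[
|\xi_n|_3^3\le C\|\xi_n\|_{H^1(\rr)}^2\sup_Q\|z_n\|_{L^3(Q)}.
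\]
Under the additional assumption the supremum tends to $0$, which proves the second claim.
\end{proof}

As in \cite{Mederski,MeScSz}, we eliminate the gradient part by setting
\begin{equation}\label{e-I}
I(v):=\inf_{\UU\in v+\cW}\fI(\UU),\qquad v\in\cV.
\end{equation}
Without strict convexity the minimizer need not be unique. Its image under $f$, however, is unique.

\begin{Lem}\label{L:red}
\begin{itemize}
\item[(a)] The infimum in \eqref{e-I} is attained, and $\UU\in v+\cW$ is a minimizer if and only if $f(\cdot,\UU)\in\cW^\perp$.
\item[(b)] The field $j(v):=f(\cdot,\UU)$ is the same for all minimizers $\UU$. If $v$ ranges over a bounded set, then the minimizers are bounded in $L^\Phi$ and $j(v)$ is bounded in $L^\Psi$.
\item[(c)] $0\le I(v)\le C\|v\|^6$, and $I(v')\ge I(v)+\int_{\rr}j(v)\cdot(v'-v)\,dx$ for all $v,v'\in\cV$.
\end{itemize}
\end{Lem}
\begin{proof}
Part (a) follows from convexity, coercivity, and reflexivity. Let $\UU$ and $\UU'$ be minimizers for $v$ and $v'$ respectively. Since $j:=f(\cdot,\UU)\in\cW^\perp$,
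\[
I(v')-I(v)-\int_{\rr}j\cdot(v'-v)\,dx=\int_{\rr}F(x,\UU')-F(x,\UU)-j\cdot(\UU'-\UU)\,dx,
\]
and the last integrand is nonnegative. If $v'=v$, it vanishes a.e. In that case $\UU'(x)$ minimizes $\VV\mapsto F(x,\VV)-j(x)\cdot\VV$, whence $f(\cdot,\UU')=j$. The remaining assertions follow from
\[
c_2\int_{\rr}\Phi(|\UU|)\,dx\le I(v)\le\fI(v)\le C\|v\|^6\quad\text{and}\quad\Psi\bigl(|j|/c_1\bigr)\le C\Phi(|\UU|).\qedhere
\]
\end{proof}

Define $T\colon\cV\to\cV$ and $J_\lambda\colon\cV\to\R$ by
\[
(Tv|\varphi):=\int_{\rr}j(v)\cdot\varphi\,dx\quad(\varphi\in\cV),\qquad J_\lambda(v):=\frac12\|v\|^2-\lambda I(v).
\]
Testing $E_\lambda'(\UU)$ with $\cW$ and with $\cV$, we see that $\UU\in v+\cW$ is a solution if and only if
\begin{equation}\label{e-fix}
\UU\text{ is a minimizer in \eqref{e-I}}\quad\text{and}\quad v=\lambda Tv.
\end{equation}
In this case $E_\lambda(\UU)=J_\lambda(v)$, and $\UU=0$ if and only if $v=0$.

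\section{An abstract critical point theory}\label{S:abstract}

Let $X$ be a real Hilbert space on which $G=\Z^d$ acts by linear isometries $u\mapsto y*u$. Assume that $y*u\wto0$ as $|y|\to\infty$, for every $u\in X$. We call $z_n\in X$ \emph{vanishing} if $y_n*z_n\wto0$ for every sequence $y_n\in G$. Consider $I\colon X\to\R$, $T\colon X\to X$, and
\[
J(u):=\frac12\|u\|^2-I(u),
\]
and suppose the following.
\begin{itemize}
\item[(I1)] $I$ is $G$-invariant, $T$ is $G$-equivariant, and $I(v)\ge I(u)+(Tu|v-u)$ for all $u,v\in X$.
\item[(I2)] $I(0)=0$, $T0=0$, $\|Tu\|=o(\|u\|)$ as $u\to0$, and $J(e)<0$ for some $e\in X$.
\item[(I3)] If $u_n\wto u$, then $Tu_n\wto Tu$.
\item[(I4)] If $u_n$ is bounded and $z_n$ is vanishing, then $(Tu_n|z_n)\to0$.
\end{itemize}
By (I3), $T$ is bounded on bounded sets. From (I1) we get
\begin{equation}\label{e-conc}
J(u+h)\le J(u)+(u-Tu|h)+\frac12\|h\|^2,
\end{equation}
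and in particular
\begin{equation}\label{e-desc}
J\bigl(u+s(Tu-u)\bigr)\le J(u)-\frac s2\|u-Tu\|^2\quad\text{for }s\in[0,1].
\end{equation}
Fix $r_0>0$ such that $\|Th\|\le\frac14\|h\|$ for $\|h\|\le r_0$. Since $0\le I(h)\le(Th|h)$ by (I1), we have $J(h)\ge\frac14\|h\|^2$ for such $h$. Hence
\[
c:=\inf_{\gamma\in\Gamma}\max_{[0,1]}J\circ\gamma>0,\qquad\text{where }\Gamma:=\bigl\{\gamma\in\cC([0,1],X)\mid\gamma(0)=0,\ J(\gamma(1))<0\bigr\}.
\]
Let $\cK:=\{u\in X\mid Tu=u\}$. Lemma \ref{L:split} will show that $J\in\cC^1(X)$ and that $\cK$ is its critical set. Every $u\in\cK\setminus\{0\}$ satisfies $\|u\|>r_0$. Our last assumption says that the upper parts of some almost optimal paths are bounded.
\begin{itemize}
\item[(I5)] For every $M\ge1$ there exist $R>0$, $\eps_n\to0^+$, and $\gamma_n\in\Gamma$ such that $J\circ\gamma_n\le c+\eps_n$, and $\|\gamma_n(t)\|\le R$ whenever $J(\gamma_n(t))\ge c-M\eps_n$.
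\end{itemize}

\begin{Th}\label{T:abstract}
If (I1)--(I5) hold, then at least one of the following occurs.
\begin{itemize}
\item[(i)] $\cK$ has a noncompact connected component.
\item[(ii)] For every integer $k\ge2$ and every $\delta>0$, the set $\{u\in\cK\mid|J(u)-kc|<\delta\}$ contains infinitely many $G$-orbits.
\end{itemize}
In case (i), $\cK$ contains uncountably many $G$-orbits.
\end{Th}

\subsection{Splitting}

For $\by=(y^1,\dots,y^p)\in G^p$ let $\ell(\by):=\min_{i\ne j}|y^i-y^j|$, with $\ell(\by)=\infty$ if $p=1$. The first two lemmas belong to the concentration-compactness method \cite{Lions,TinFie}.

\begin{Lem}\label{L:split}
Let $u_n\in X$ be bounded.
\begin{itemize}
\item[(a)] If $u_n-v_n$ is vanishing, then $Tu_n-Tv_n\to0$. In particular, $T$ is uniformly continuous on bounded sets, and $J\in\cC^1(X)$ with $\nabla J(u)=u-Tu$.
\item[(b)] Suppose that $\by_n\in G^p$, $\ell(\by_n)\to\infty$, and $(-y_n^i)*u_n\wto u^i$ for every $i$. Set $h_n:=u_n-\sum_iy_n^i*u^i$. Then
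\[
Tu_n=\sum_iy_n^i*Tu^i+Th_n+o(1),\qquad J(u_n)=\sum_iJ(u^i)+J(h_n)+o(1),
\]
and $\|u_n\|^2=\sum_i\|u^i\|^2+\|h_n\|^2+o(1)$.
\item[(c)] Suppose in (b) that $\dist(u_n,\sum_iy_n^i*Y^i)\le\rho$, where each $Y^i\subset X$ is compact. Then $\dist(u^i,Y^i)\le\rho$ for every $i$, and $\limsup_n\|h_n\|\le\rho$.
\end{itemize}
\end{Lem}
\begin{proof}
(a) Let $z_n:=Tu_n-Tv_n$ and $y_n\in G$. Along any subsequence on which $y_n*u_n$ converges weakly, $y_n*v_n$ has the same limit, so $y_n*z_n\wto0$ by (I3). Thus $z_n$ is vanishing, and (I4) gives $\|z_n\|^2=(Tu_n|z_n)-(Tv_n|z_n)\to0$. Differentiability follows from
\[
0\le I(u+h)-I(u)-(Tu|h)\le(T(u+h)-Tu|h).
\]

(b) By induction and invariance we may assume that $p=1$ and $y_n^1=0$. So $u_n=u+h_n$ with $h_n\wto0$, and the identity for the norms is clear. Let $z_n:=Tu_n-Tu-Th_n$ and $y_n\in G$. If $y_n$ is constant, then $y_n*z_n\wto0$ by (I3). If $|y_n|\to\infty$ and $y_n*h_n\wto h$, then also $y_n*u_n\wto h$, so $y_n*z_n\wto Th-0-Th=0$. Every subsequence has a further subsequence of one of these two types. Hence $z_n$ is vanishing, and $z_n\to0$ as in (a). Finally, by dominated convergence,
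\[
I(u_n)-I(h_n)=\int_0^1(T(h_n+tu)|u)\,dt\to\int_0^1(T(tu)|u)\,dt=I(u).
\]

(c) Every subsequence has a further subsequence along which $\|u_n-\sum_iy_n^i*z^i\|\le\rho+o(1)$ for some $z^i\in Y^i$. The square of this norm equals $\sum_i\|u^i-z^i\|^2+\|h_n\|^2+o(1)$.
\end{proof}

\begin{Lem}\label{L:PS}
Let $u_n$ be bounded and $u_n-Tu_n\to0$.
\begin{itemize}
\item[(a)] In the situation of Lemma \ref{L:split} (b), $u^i\in\cK$ and $h_n-Th_n\to0$. If $\limsup_n\|h_n\|<r_0$, then $h_n\to0$.
\item[(b)] If $u_n$ stays within distance $\rho<r_0$ of a compact set, then it has a convergent subsequence. In particular, $\cK$ is locally compact.
\item[(c)] Along a subsequence, $u_n=\sum_{i=1}^py_n^i*u^i+o(1)$ for some $p\ge0$, $u^i\in\cK\setminus\{0\}$, and $\by_n\in G^p$ with $\ell(\by_n)\to\infty$.
\end{itemize}
\end{Lem}
\begin{proof}
Part (a) follows from (I3), Lemma \ref{L:split} (b), and the choice of $r_0$. Part (b) follows from (a) and Lemma \ref{L:split} (c), with $p=1$ and $y_n^1=0$.

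For (c), suppose that $p\ge0$ nonzero limits $u^i$ have been found, with remainder $h_n$. If $h_n$ is vanishing, then $Th_n\to0$ by Lemma \ref{L:split} (a), and so $h_n\to0$. Otherwise, along a subsequence, $(-y_n^{p+1})*h_n\wto u^{p+1}\ne0$ for some $y_n^{p+1}\in G$. Since $(-y_n^i)*h_n\wto0$ for $i\le p$, we have $|y_n^{p+1}-y_n^i|\to\infty$, and therefore $(-y_n^{p+1})*u_n\wto u^{p+1}$. The procedure stops because $\|u^i\|>r_0$ and $\sum_i\|u^i\|^2\le\sup_n\|u_n\|^2$.
\end{proof}

\begin{Lem}\label{L:barrier}
Let $K^1,\dots,K^p\subset\cK\setminus\{0\}$ be nonempty, compact, and open in $\cK$. Let
\begin{equation}\label{e-rho0}
0<\rho<\rho_0<\min\Bigl\{r_0,\ \min_i\dist(K^i,\cK\setminus K^i)\Bigr\},
\end{equation}
and write $K_\by:=\sum_iy^i*K^i$. There are $\mu,L>0$ such that
\[
\ell(\by)\ge L,\quad\dist(u,K_\by)\le\rho_0,\quad\|u-Tu\|\le\mu\qquad\Longrightarrow\qquad\dist(u,K_\by)<\rho.
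\]
\end{Lem}
\begin{proof}
Otherwise there are $\by_n$ and $u_n$ with $\ell(\by_n)\to\infty$, $u_n-Tu_n\to0$, and $\rho\le\dist(u_n,K_{\by_n})\le\rho_0$. We may assume that $(-y_n^i)*u_n\wto u^i$. Lemmas \ref{L:split} (c) and \ref{L:PS} (a) give $u^i\in\cK$, $\dist(u^i,K^i)\le\rho_0$, and $h_n\to0$. Hence $u^i\in K^i$ and $\dist(u_n,K_{\by_n})\to0$, a contradiction.
\end{proof}

\subsection{Linking of distant mountain passes}

Let $A_0$ be the path component of $0$ in $\{J<c\}$, and let $A_1:=\{J<c\}\setminus A_0$. Both sets are open, and $\{J<0\}\subset A_1$ by the definition of $c$. By \eqref{e-desc}, $T(A_i)\subset A_i$. Therefore the sets
\[
\cA_i:=\{u\in X\mid T^mu\in A_i\text{ for some }m\ge0\},\qquad i\in\{0,1\},
\]
are open and disjoint. On the closed set $\cS:=X\setminus(\cA_0\cup\cA_1)$ we have $J\ge c$. The key observation is that $\cA_0$ and $\cA_1$ are stable under weakly null perturbations of a fixed size.

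\begin{Lem}\label{L:stable}
If $u\in\cA_i$, $h_n\wto0$, and $\|h_n\|\le r_0$, then $u+h_n\in\cA_i$ for $n\gg1$.
\end{Lem}
\begin{proof}
Since $J(T^mu)$ is nonincreasing, we can fix $m$ such that $T^mu\in A_i$ and $J(T^mu)+16^{-m}r_0^2<c$. Applying Lemma \ref{L:split} (a) and (b) $m$ times, we obtain
\[
g_n:=T^m(u+h_n)-T^mu=T^mh_n+o(1).
\]
Thus $g_n\wto0$ and $\limsup_n\|g_n\|\le4^{-m}r_0$. By \eqref{e-conc}, for $n\gg1$ we have $J(T^mu+sg_n)<c$ for all $s\in[0,1]$. Hence $T^m(u+h_n)\in A_i$.
\end{proof}

\begin{Lem}\label{L:link}
Let $k\ge2$, $\eps>0$, and $\rho>0$ with $k(k+2)\rho\le r_0$. Let $Y\subset X$ be compact, and let $\sigma\in\cC([0,1],X)$ satisfy $\sigma(0)\in\cA_0$, $\sigma(1)\in\cA_1$, and $\dist(\sigma(t),Y)\le\rho$ for all $t$. For $\by\in G^k$ set
\[
Y_\by:=\sum_{j=1}^ky^j*Y,\qquad Q_\by(t):=\sum_{j=1}^ky^j*\sigma(t_j),\quad t\in[0,1]^k.
\]
If $\ell(\by)$ is sufficiently large, then $\max J\circ\widetilde Q\ge kc-\eps$ for every $\widetilde Q\in\cC([0,1]^k,X)$ such that $\widetilde Q=Q_\by$ on $\partial[0,1]^k$ and $\dist(\widetilde Q(t),Y_\by)\le(k+1)\rho$ for all $t$.
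\end{Lem}
\begin{proof}
Choose an orthogonal projection $P$ of finite rank such that $\|z-Pz\|\le\rho$ for $z\in Y$. Define
\[
\pi_\by^ju:=(-y^j)*\Bigl(u-\sum_{i\ne j}y^i*P\bigl((-y^i)*u\bigr)\Bigr),\qquad j=1,\dots,k.
\]
Suppose that $\ell(\by_n)\to\infty$, $\dist(u_n,Y_{\by_n})\le(k+1)\rho$, and $(-y_n^j)*u_n\wto u^j$ for all $j$. Let $h_n$ be the remainder from Lemma \ref{L:split} (b). Part (c) of that lemma gives $\limsup_n\|h_n\|\le(k+1)\rho<r_0$ and $\|u^i-Pu^i\|\le(k+2)\rho$. In particular, $J(h_n)\ge0$ for $n\gg1$, so
\begin{equation}\label{e-lower}
\liminf_nJ(u_n)\ge\sum_jJ(u^j).
\end{equation}
Since $P$ has finite rank,
\[
\pi_{\by_n}^ju_n-u^j=(-y_n^j)*\Bigl(h_n+\sum_{i\ne j}y_n^i*(u^i-Pu^i)\Bigr)+o(1).
\]
The right-hand side tends weakly to $0$, and its norm is at most $(k^2+2k-1)\rho+o(1)$, which is eventually less than $r_0$. By Lemma \ref{L:stable}, for $i\in\{0,1\}$,
\begin{equation}\label{e-side}
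u^j\in\cA_i\quad\Longrightarrow\quad\pi_{\by_n}^ju_n\in\cA_i\ \text{ for }n\gg1.
\end{equation}

We deduce that the following two properties hold when $\ell(\by)$ is large.
\begin{itemize}
\item[(1)] If $\dist(u,Y_\by)\le(k+1)\rho$ and $\pi_\by^ju\in\cS$ for all $j$, then $J(u)\ge kc-\eps$.
\item[(2)] If $t\in[0,1]^k$ and $t_j=i\in\{0,1\}$, then $\pi_\by^jQ_\by(t)\in\cA_i$.
\end{itemize}
Indeed, a sequence of counterexamples to (1) would have $u^j\in\cS$ for all $j$, by \eqref{e-side}, and this contradicts \eqref{e-lower}. For a sequence $u_n=Q_{\by_n}(t^n)$ of counterexamples to (2), we may assume that $i$ and $j$ are fixed and that $t^n\to t$. Then $u^j=\sigma(i)\in\cA_i$, which contradicts \eqref{e-side}.

The continuous function $\phi(u):=\dist(u,X\setminus\cA_1)-\dist(u,X\setminus\cA_0)$ is negative on $\cA_0$, positive on $\cA_1$, and zero on $\cS$. By (2) and the Poincar\'e--Miranda theorem, the map $t\mapsto\bigl(\phi(\pi_\by^j\widetilde Q(t))\bigr)_{j=1}^k$ has a zero in $[0,1]^k$. We conclude by applying (1) at this zero.
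\end{proof}

\begin{proof}[Proof of Theorem \ref{T:abstract}]
Orbits are countable, and a connected metric space with more than one point is uncountable. This proves the last assertion. Now assume that all the components of $\cK$ are compact, and fix $k\ge2$ and $\delta>0$.

Every $u\in\cK\setminus\{0\}$ lies in a compact subset of $\cK\setminus\{0\}$ that is open in $\cK$. To see this, use Lemma \ref{L:PS} (b) to choose a compact neighbourhood $N\subset\cK\setminus\{0\}$ of the component $Z$ of $u$. In the compact space $N$, the component $Z$ is the intersection of the clopen sets containing it. Hence one of these sets misses the boundary of $N$ in $\cK$, and it has the required properties.

\emph{Step 1: arcs of almost critical points.} Apply (I5) with $M=k+2$, and take $n$ so large that $M\eps_n<c$. The path $T\gamma_n$ starts at $0\in A_0$ and ends in $\{J<0\}\subset A_1$. Let $t_0$ be the last time it lies in the closed set $A_0\cap\{J\le c-M\eps_n\}$. Let $t_1>t_0$ be the first later time it lies in the closed set $A_1\cap\{J\le c-M\eps_n\}$. For $t\in[t_0,t_1]$ we have
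\[
c-M\eps_n\le J(T\gamma_n(t))\le J(\gamma_n(t))\le c+\eps_n.
\]
So $\|\gamma_n(t)\|\le R$ and, by \eqref{e-desc}, $\|\gamma_n(t)-T\gamma_n(t)\|^2\le2(M+1)\eps_n$. Let $\sigma_n$ be $T\gamma_n|_{[t_0,t_1]}$, reparametrized on $[0,1]$. The arcs $\sigma_n$ are uniformly bounded, and
\begin{equation}\label{e-arc}
\sigma_n(i)\in A_i\ \text{ and }\ J(\sigma_n(i))=c-(k+2)\eps_n\quad(i=0,1),\qquad J\circ\sigma_n\le c+\eps_n.
\end{equation}
Since $T$ is uniformly continuous on bounded sets, $\max_t\|\sigma_n(t)-T\sigma_n(t)\|\to0$.

\emph{Step 2: choice of the constants.} By Lemma \ref{L:PS} (c), along a subsequence, $\sigma_n(0)=\sum_{i=1}^pz_n^i*u^i+o(1)$ with $u^i\in\cK\setminus\{0\}$ and $\ell(\bz_n)\to\infty$. Here $p\ge1$ because $c>0$. Choose compact sets $K^i\subset\cK\setminus\{0\}$, open in $\cK$, with $u^i\in K^i$. Fix $\rho_0$ as in \eqref{e-rho0} and let $\rho:=\rho_0/(k(k+2))$. By Lemma \ref{L:barrier}, for $n\gg1$ the continuous function $t\mapsto\dist(\sigma_n(t),K_{\bz_n})$ takes no value in $[\rho,\rho_0]$. It is less than $\rho$ at $t=0$, hence on all of $[0,1]$.

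Let $\mu$ and $L$ be given by Lemma \ref{L:barrier} for the same $\rho,\rho_0$ and for the list of $kp$ sets formed by $k$ copies of $K^1,\dots,K^p$. Choose $s\in\,]0,1]$ such that
\begin{equation}\label{e-step}
s\|u-Tu\|\le\rho\quad\text{whenever}\quad\|u\|\le\rho_0+k\sum_i\max_{z\in K^i}\|z\|.
\end{equation}
None of these constants depends on $n$. We now fix a large $n$ and write $\sigma:=\sigma_n$, $\eps:=\eps_n$, and $Y:=K_{\bz_n}$. We may assume that $\dist(\sigma(t),Y)<\rho$ for all $t$ and that
\begin{equation}\label{e-n}
\ell(\bz_n)\ge L,\qquad2(k+3)\eps\le s\mu^2,\qquad(k+1)\eps<\delta,\qquad\min_{z\in Y}\|z\|\ge\frac{r_0}2.
\end{equation}
The last inequality follows from Lemma \ref{L:split}, because all elements of $K^i$ have norm greater than $r_0$.

\emph{Step 3: a critical point near $Y_\by$.} Let $\by\in G^k$ with $\ell(\by)$ so large that the conclusion of Lemma \ref{L:link} holds, the $kp$ points $y^j+z_n^i$ have mutual distances at least $L$, and
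\[
\Bigl|J(Q_\by(t))-\sum_jJ(\sigma(t_j))\Bigr|\le\eps\quad\text{for all }t\in[0,1]^k.
\]
The last requirement can be met by Lemma \ref{L:split} (b) and the compactness of $[0,1]^k$. From \eqref{e-arc},
\[
J\circ Q_\by\le kc+(k+1)\eps\ \text{ on }[0,1]^k,\qquad J\circ Q_\by\le kc-2\eps\ \text{ on }\partial[0,1]^k.
\]
Define $u_0(t):=Q_\by(t)$ and $u_{m+1}(t):=u_m(t)+s\bigl(Tu_m(t)-u_m(t)\bigr)$. By \eqref{e-desc}, $J(u_m(t))$ is nonincreasing in $m$. We claim that
\begin{equation}\label{e-trap}
J(u_m(t))\ge kc-2\eps\quad\Longrightarrow\quad\dist(u_m(t),Y_\by)\le k\rho.
\end{equation}
This is clear for $m=0$. Suppose that it holds for $m$ and that $J(u_{m+1}(t))\ge kc-2\eps$. Then $\dist(u_m(t),Y_\by)\le k\rho\le\rho_0$, while \eqref{e-desc} and \eqref{e-n} give $\|u_m(t)-Tu_m(t)\|\le\mu$. By Lemma \ref{L:barrier}, $\dist(u_m(t),Y_\by)<\rho$. By \eqref{e-step}, $\dist(u_{m+1}(t),Y_\by)\le2\rho\le k\rho$. This proves \eqref{e-trap}.

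Suppose that for every $t$ there is $m$ with $J(u_m(t))<kc-\eps$. By compactness and monotonicity, a single index $m_*$ works for all $t$. Let $\chi\in\cC(\R,[0,1])$ equal $0$ on $]-\infty,kc-2\eps]$ and $1$ on $[kc-\eps,\infty[$. Define $u_\tau(t)$ for real $\tau\ge0$ by linear interpolation, and set
\[
\tau(t):=\sum_{m=0}^{m_*-1}\chi\bigl(J(u_m(t))\bigr),\qquad\widetilde Q(t):=u_{\tau(t)}(t).
\]
The map $\widetilde Q$ is continuous and equals $Q_\by$ on $\partial[0,1]^k$, where $\tau=0$.

If $\tau(t)>0$ and $m=\lceil\tau(t)\rceil-1$, then $J(u_m(t))>kc-2\eps$, for otherwise $\tau(t)\le m$. Since $\widetilde Q(t)$ lies on the segment from $u_m(t)$ to $u_{m+1}(t)$, \eqref{e-trap} and \eqref{e-step} give $\dist(\widetilde Q(t),Y_\by)\le(k+1)\rho$. The same bound is obvious if $\tau(t)=0$.

If $m=\lfloor\tau(t)\rfloor$, then $J(u_m(t))<kc-\eps$, for otherwise $m<m_*$ and $\tau(t)\ge m+1$. By \eqref{e-desc}, $J(\widetilde Q(t))<kc-\eps$ for every $t$. This contradicts Lemma \ref{L:link}.

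Thus there is $t$ such that $J(u_m(t))\ge kc-\eps$ for all $m$. By \eqref{e-desc}, $u_m(t)-Tu_m(t)\to0$. By \eqref{e-trap} and Lemma \ref{L:PS} (b), a subsequence converges to some $u_\by\in\cK$, and
\[
|J(u_\by)-kc|<\delta,\qquad\dist(u_\by,Y_\by)\le k\rho<\frac{r_0}2.
\]

\emph{Step 4: infinitely many orbits.} Let $\ell(\by_m)\to\infty$, and suppose that the points $u_{\by_m}$ lie in finitely many orbits. Along a subsequence, $u_{\by_m}=x_m*u$ for some fixed $u$ and some $x_m\in G$, and $(x_m-y_m^j)*u\wto w^j$ for every $j$. By Lemma \ref{L:split} (c) and \eqref{e-n}, $w^j\ne0$. Therefore $x_m-y_m^1$ and $x_m-y_m^2$ are both bounded, which is impossible.
\end{proof}

\subsection{Two criteria for (I5)}

\begin{Prop}\label{P:Cerami}
Assume (I1)--(I4). If the set
\[
\{u\in X\mid J(u)\le c+1,\ \|u\|\,\|u-Tu\|\le\beta\}
\]
is bounded for some $\beta>0$, then (I5) holds.
\end{Prop}
\begin{proof}
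Let this set be contained in the open ball $B_{R_0}$. Fix $M\ge1$, and let $\eps>0$ be so small that $\delta:=M\eps$ satisfies $2\sqrt\delta\le\min\{1,\beta/(R_0+1)\}$. Take $\gamma\in\Gamma$ with $J\circ\gamma\le c+\eps$. For $t\in[0,1]$ put $u_m:=T^m\gamma(t)$ and $d_m:=\|u_{m+1}-u_m\|$.

If $J(u_m)\ge c-\delta$ for all $m$, then $\sum_md_m^2\le4\delta$ by \eqref{e-desc}, so $\|u_m\|=O(\sqrt m)$. Since $\sum_m1/m=\infty$, we must have $\|u_m\|d_m\le\beta$ for some $m$, and then $u_m\in B_{R_0}$. By compactness there is $m_*$ such that, for every $t$, one of $u_0,\dots,u_{m_*}$ belongs to the open set $\{J<c-\delta\}\cup B_{R_0}$.

The path $T^{m_*+1}\gamma$ belongs to $\Gamma$, and $J\le c+\eps$ on it. Suppose that $J(u_{m_*+1})\ge c-\delta$. Then $d_m\le2\sqrt\delta$ for all $m\le m_*$, and $u_m\in B_{R_0}$ for some $m\le m_*$. Whenever $m<m_*$ and $u_m\in B_{R_0}$, we have $\|u_{m+1}\|d_{m+1}\le2(R_0+1)\sqrt\delta\le\beta$, so $u_{m+1}\in B_{R_0}$. Hence $u_{m_*}\in B_{R_0}$ and $\|u_{m_*+1}\|\le R_0+1$. Thus (I5) holds with $R=R_0+1$.
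\end{proof}

The second criterion is the monotonicity trick \cite{Jeanjean,Struwe}.

\begin{Prop}\label{P:mono}
If $(\lambda I,\lambda T)$ satisfies (I1)--(I4) for every $\lambda>0$, then it satisfies (I5) for a.e.\ $\lambda>0$.
\end{Prop}
\begin{proof}
Denote the corresponding objects by $J_\lambda$, $\Gamma_\lambda$, and $c_\lambda$. Since $I\ge0$, the classes $\Gamma_\lambda$ increase with $\lambda$ and $c_\lambda$ is nonincreasing. Hence $c_\lambda$ is differentiable a.e. At a point $\lambda$ of differentiability, there is $D>0$ such that $c_{\lambda-1/n}<c_\lambda+D/n$ for $n\gg1$. Put $\eps_n:=D/n$ and choose $\gamma_n\in\Gamma_{\lambda-1/n}\subset\Gamma_\lambda$ with
\[
J_\lambda\circ\gamma_n\le J_{\lambda-1/n}\circ\gamma_n\le c_\lambda+\eps_n.
\]
If $u=\gamma_n(t)$ and $J_\lambda(u)\ge c_\lambda-M\eps_n$, then $I(u)=n\bigl(J_{\lambda-1/n}(u)-J_\lambda(u)\bigr)\le(M+1)D$. Therefore $\frac12\|u\|^2\le c_\lambda+D+\lambda(M+1)D$.
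\end{proof}

\section{Properties of the energy functional}\label{S:prop}

We return to the maps $I$, $j$, and $T$ of Section \ref{S:Orlicz}. We take $X=\cV$, $G=\Z^3$, and $y*v=v(\cdot-y)$.

\subsection{Weak continuity}

The localization in the next proof comes from \cite{MeScSz}, see \cite[Proposition 3.4.10]{Schino}. Minty's argument \cite{Minty} takes the place of strict convexity.

\begin{Prop}\label{P:weak}
If $v_n\wto v$ in $\cV$, then $j(v_n)\wto j(v)$ in $L^\Psi$.
\end{Prop}
\begin{proof}
Let $\UU_n=v_n+w_n$ be minimizers in \eqref{e-I}, and let $j_n:=j(v_n)$. By Lemma \ref{L:red}, along a subsequence, $w_n\wto w\in\cW$ and $j_n\wto j\in\cW^\perp$. Put $\UU:=v+w$. It suffices to show that $j=f(\cdot,\UU)$, because then $\UU$ is a minimizer for $v$ and $j=j(v)$.

Let $0\le\zeta\in\cC_c^\infty(\rr)$, and let $B$ be an open ball containing $\supp\zeta$. As $w_n-w$ is curl-free, $w_n-w=\nabla\xi_n$ in $B$ for some $\xi_n\in W^{1,1}(B)$ with zero mean. By the Poincar\'e inequality and Rellich's theorem, $\xi_n\to0$ in $L^1(B)$. Let $\eta_\delta$ be a standard mollifier supported in $B_\delta$, with $\delta$ small. Then $\eta_\delta*\xi_n\to0$ uniformly on $\supp\zeta$, and Minkowski's inequality gives
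\[
\|\xi_n-\eta_\delta*\xi_n\|_{L^\Phi(\supp\zeta)}\le\delta|w_n-w|_\Phi\le C\delta.
\]
Hence $\xi_n\to0$ in $L^\Phi(\supp\zeta)$. Mollification also shows that $\nabla(\zeta\xi_n)\in\cW$. Since $j_n\in\cW^\perp$,
\[
\int_{\rr}\zeta\,j_n\cdot(\UU_n-\UU)\,dx=\int_{\rr}\zeta\,j_n\cdot(v_n-v)\,dx-\int_{\rr}\xi_n\,j_n\cdot\nabla\zeta\,dx\to0,
\]
where the first term on the right is handled by Lemma \ref{L:Lions}. As $f(x,\cdot)$ is monotone, for every $\VV\in L^\Phi$ we obtain
\[
0\le\int_{\rr}\zeta\bigl(j_n-f(x,\VV)\bigr)\cdot(\UU_n-\VV)\,dx\to\int_{\rr}\zeta\bigl(j-f(x,\VV)\bigr)\cdot(\UU-\VV)\,dx.
\]
Take $\VV=\UU-t\psi$ with $\psi\in L^\Phi$, divide by $t>0$, and let $t\to0$. This gives $\int_{\rr}\zeta(j-f(x,\UU))\cdot\psi\,dx\ge0$ for all $\zeta$ and $\psi$. Therefore $j=f(\cdot,\UU)$.
\end{proof}

\begin{Prop}\label{P:check}
For every $\lambda>0$, the pair $(\lambda I,\lambda T)$ satisfies (I1)--(I4).
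\end{Prop}
\begin{proof}
Condition (I1) follows from periodicity and Lemma \ref{L:red} (c), and (I3) follows from Proposition \ref{P:weak}. For (I4), we use $|(Tu_n|z_n)|\le2|j(u_n)|_\Psi|z_n|_\Phi$ and Lemmas \ref{L:Lions} and \ref{L:red} (b).

We turn to (I2). If $\|\varphi\|=\|v\|$, then $(Tv|\varphi)\le I(v+\varphi)\le C\|v\|^6$, so $\|Tv\|\le C\|v\|^5$. Now fix $v\in\cV\setminus\{0\}$. Since $v$ does not belong to the closed subspace $\cW$ of $L^\Phi$,
\[
m:=\inf_{w\in\cW}\int_{\rr}\Phi(|v+w|)\,dx>0.
\]
The space $\cW$ is invariant under dilations. Hence $J_\lambda(v(\cdot/R))\le\frac12R\|v\|^2-\lambda c_2mR^3$, which is negative for large $R$.
\end{proof}

\subsection{The condition (F4$'$)}

\begin{Prop}\label{P:bound}
Assume (F4\/$'$). For all $\lambda,b>0$, the set of $v\in\cV$ such that $J_\lambda(v)\le b$ and $\|v\|\,\|v-\lambda Tv\|\le1$ is bounded.
\end{Prop}
\begin{proof}
Let $v$ be in this set and let $\UU$ be a minimizer in \eqref{e-I}. Write $j:=j(v)$ and
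\[
q:=(Tv|v)=\int_{\rr}j\cdot v\,dx=\int_{\rr}j\cdot\UU\,dx.
\]
Then $\bigl|\lambda q-\|v\|^2\bigr|\le1$ and
\begin{equation}\label{e-H}
\lambda\int_{\rr}H(x,\UU)\,dx=J_\lambda(v)-\frac12(v-\lambda Tv|v)\le b+\frac12.
\end{equation}
For $\theta>1$ set
\[
\Omega_1:=\{1/\theta\le|\UU|\le\theta\},\qquad\Omega_2:=\{\UU\ne0\}\setminus\Omega_1,\qquad\omega_\theta:=\inf_{t\notin[1/\theta,\theta]}\omega(t).
\]
Let $a:=|j|/|\UU|$ where $\UU\ne0$, and note that $j=0$ elsewhere. By \eqref{e-comp}, on $\Omega_1$ the function $|j|$ is bounded and $a$ is bounded away from $0$, by constants depending on $\theta$. So $|j|^{6/5}\le C_\theta H(x,\UU)$ on $\Omega_1$. On $\Omega_2$ we have $a^{3/2}\le H(x,\UU)/\omega_\theta$. H\"older's and Sobolev's inequalities, \eqref{e-comp}, and \eqref{e-H} yield
\[
\begin{split}
q&\le\Bigl(\int_{\Omega_1}|j|^{6/5}\,dx\Bigr)^{5/6}|v|_6+\Bigl(\int_{\Omega_2}|j|\,|\UU|\,dx\Bigr)^{1/2}\Bigl(\int_{\Omega_2}a^{3/2}\,dx\Bigr)^{1/3}|v|_6\\
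&\le C_\theta\|v\|+C\omega_\theta^{-1/3}q^{1/2}\|v\|,
\end{split}
\]
where $C$ does not depend on $\theta$. Since $\omega_\theta\to\infty$ as $\theta\to\infty$, a large choice of $\theta$ gives $\|v\|^2\le1+C\|v\|+\frac12\|v\|(\|v\|+1)$.
\end{proof}

\begin{Prop}\label{P:compare}
Condition (F4\/$'$) holds in each of the following cases:
\begin{itemize}
\item[(a)] $f(x,\UU)\cdot\UU\ge\eta F(x,\UU)$ for some $\eta>2$, a.e.\ $x$, and all $\UU$;
\item[(b)] (N3), (F4), and (F5) are satisfied.
\end{itemize}
\end{Prop}
\begin{proof}
Fix $x$ and $\UU\ne0$, and omit $x$ from the notation. Let $a:=|f(\UU)|/|\UU|$. By \eqref{e-comp}, $a$ is comparable to $\Phi(|\UU|)/|\UU|^2$, uniformly in $x$. In case (a), $H(\UU)\ge C^{-1}\Phi(|\UU|)$. So $H(\UU)a^{-3/2}\ge C^{-1}\bigl(|\UU|^6/\Phi(|\UU|)\bigr)^{1/2}$, and (N2) gives the claim.

In case (b) we use the following inequality from the proof of \cite[Proposition 3.4.1]{Schino}:
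\begin{equation}\label{e-pw}
\varphi(t,\VV):=tf(\UU)\cdot\VV-\frac{t^2}2f(\UU)\cdot\UU-F(\VV)\le H(\UU)\quad\text{for }t\ge0,\ \VV\in\rr.
\end{equation}
We recall the argument. By (N3) and (F3), $\varphi$ attains its maximum at some $(t,\VV)$. If $t=0$, then $\varphi\le0\le H(\UU)$ by (F4). If $t>0$, then $f(\VV)=tf(\UU)$ and $f(\UU)\cdot\VV=tf(\UU)\cdot\UU$. Thus (F5) applies and gives $F(\UU)-F(\VV)\le\frac{1-t^2}2f(\UU)\cdot\UU$, which is \eqref{e-pw} at the maximum point.

Now let $s>0$, and take $\VV=sf(\UU)/|f(\UU)|$ and $t=s|f(\UU)|/(f(\UU)\cdot\UU)$ in \eqref{e-pw}. We obtain $H(\UU)\ge\frac12as^2-C\Phi(s)$. With $s=\kappa a^{1/4}$, this reads
\[
\frac{H(\UU)}{a^{3/2}}\ge\frac{\kappa^2}2-C\kappa^6\,\frac{\Phi(\kappa a^{1/4})}{(\kappa a^{1/4})^6}\quad\text{for every }\kappa>0.
\]
A small fixed $\kappa$ gives a uniform positive lower bound. Moreover, $a\to0$ as $|\UU|\to0$ and $a\to\infty$ as $|\UU|\to\infty$, uniformly in $x$ and in the direction of $\UU$. In both limits the right-hand side tends to $\kappa^2/2$ by (N2). Since $\kappa$ is arbitrary, (F4$'$) follows.
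\end{proof}

\section{Proof of Theorems \ref{T:main} and \ref{T:ae}}\label{S:proof}

Let $\cK_\lambda:=\{v\in\cV\mid v=\lambda Tv\}$. By \eqref{e-fix}, each $v\in\cK_\lambda$ is the divergence-free part of a solution with energy $J_\lambda(v)$, and every solution arises in this way. Elements of $\cK_\lambda$ in different orbits give geometrically distinct solutions. Moreover, $v\mapsto\nabla\times v$ maps $\cK_\lambda$ isometrically onto the set in Theorem \ref{T:main} (c)(i). Therefore (b) and (c) of Theorem \ref{T:main} follow from Theorem \ref{T:abstract} and Proposition \ref{P:check} whenever $J_\lambda$ satisfies (I5). The number $c_\lambda$ is the mountain pass level of $J_\lambda$.

\begin{proof}[Proof of Theorem \ref{T:ae}]
By Propositions \ref{P:check} and \ref{P:mono}, (I5) holds for a.e.\ $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Propositions \ref{P:bound} and \ref{P:Cerami}, (I5) holds for every $\lambda>0$. This proves (b) and (c). In particular, $\cK_\lambda\ne\{0\}$.

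It remains to prove (a). The identity in \eqref{e-H} and (F4$'$) show that $J_\lambda>0$ on $\cK_\lambda\setminus\{0\}$. Let $m$ be the infimum of $J_\lambda$ on this set, and let $v_n$ be a minimizing sequence. It is bounded by Proposition \ref{P:bound}, and it is bounded away from $0$. Lemmas \ref{L:PS} (c) and \ref{L:split} (b) provide $p\ge1$ and $u^1,\dots,u^p\in\cK_\lambda\setminus\{0\}$ with $m=\sum_iJ_\lambda(u^i)$. All the summands are positive and at least $m$, so $p=1$ and $J_\lambda(u^1)=m$. Any minimizer in \eqref{e-I} for $u^1$ is a ground state.
\end{proof}

\begin{Rem}
Theorem \ref{T:abstract} also removes the oddness of $f$ from the multiplicity statement of \cite[Theorem 4.1.1]{Schino}, which concerns cylindrically symmetric solutions to $-\Delta u+a|y|^{-2}u=f(x,u)$ for $x=(y,z)\in\R^K\times\R^{N-K}$. Take the space of invariant functions used there, with $G=\Z^{N-K}$, $I(u)=\int_{\R^N}F(x,u)\,dx$, and $T=\nabla I$. The hypotheses of that theorem make $f(x,\cdot)$ nondecreasing, $|f(x,u)|\le C|u|^{2^*-1}$, and $F$ superquadratic at infinity. These properties give (I1)--(I3). Condition (I4) follows from \cite[Lemma 4.3.3]{Schino}, and the hypothesis of Proposition \ref{P:Cerami} follows from \cite[Lemma 4.3.5 (a)]{Schino}.
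\end{Rem}

\end{document}
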